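\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vJ}{\boldsymbol{\mathcal{J}}}
\newcommand{\Var}{\boldsymbol{\mathcal{V}}}
\newcommand{\styl}{\mathsf{styl}}
\newcommand{\styln}{\mathsf{styl}_n}

\title[Column Insertion and the Stylic Monoid]{Column Insertion, Tropical Matrices and Identities of the Stylic Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aird and Ribeiro that the stylic monoid of rank $n$ embeds in the monoid of $(n+1)\times(n+1)$ upper unitriangular tropical matrices. When a column is recorded by the number of its letters up to each threshold, Schensted insertion becomes a tropical linear map, whose matrix is exactly the one in their representation. Well-definedness and faithfulness both follow from this, with no use of Knuth relations or $N$-tableaux. We then deduce, also from first principles, that the stylic monoid of rank $n$ generates the pseudovariety $\vJ_n$.
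\end{abstract}

\maketitle

\section{Introduction}

The identities of a combinatorially defined monoid can often be understood by representing it with matrices over the tropical semiring $\T$. For the plactic monoid, Izhakian \cite{izhakian} studied matrices which record the lengths of longest weakly increasing subsequences within intervals of the alphabet. Johnson and Kambites \cite{johnson_kambites} found faithful tropical representations in every finite rank, and with them non-trivial identities. Several plactic-like monoids have since been treated in the same spirit \cite{cjkm}.

Words over an ordered alphabet with $n$ letters act on columns by Schensted insertion \cite{schensted}. The resulting finite monoid of transformations is the stylic monoid $\styln$ of Abram and Reutenauer \cite{abram_reutenauer}. They proved that it is presented by the Knuth relations together with idempotency of the generators, and that its elements correspond to certain tableaux, called $N$-tableaux.

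Aird and Ribeiro \cite[Theorem~3.5 and Corollary~4.2]{aird_ribeiro} showed that an explicit map $\rho_n$ represents $\styln$ faithfully by $(n+1)\times(n+1)$ upper unitriangular tropical matrices, and that $\styln$ generates the $n$-th pseudovariety $\vJ_n$ of Simon's hierarchy \cite{simon}. Their proof checks the defining relations on the matrices, and then reconstructs the $N$-tableau of a word from its matrix. The second step is the difficult one, and requires a close analysis of iterated bumping \cite[Lemmas~2.2 and~3.4]{aird_ribeiro}. To pass to identities, they use a theorem of Johnson and Fenner \cite{johnson_fenner} on unitriangular matrices. Volkov \cite{volkov} determined the identities independently, by placing $\styln$ between the Kiselman and Catalan monoids. His argument is brief, but it rests on presentations of the stylic and Catalan monoids and on the theorem that the Kiselman and Catalan monoids have the same identities \cite[Theorem~8]{avz}, and it does not give the representation.

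In this work, we prove both results directly from the action on columns. The point is that $\rho_n(w)$ \emph{is} the action of $w$, written in suitable coordinates, and this only has to be checked for a single letter. Hence the matrix determines the action. In turn, the action on the columns $\{1,\dots,c\}$ displays the entries of the matrix. Section~\ref{section:background} fixes the definitions, Section~\ref{section:representation} proves the representation theorem, and Section~\ref{section:identities} describes the identities. The proofs of the two theorems invoke no earlier result. The further applications in \cite{aird_ribeiro}, and the rule given there for reading off the $N$-tableau, are not revisited.

We close with the sources of the ideas. The map $\rho_n$, Lemma~\ref{lemma:entries} and the substitution used in Theorem~\ref{theorem:identities} come from \cite{aird_ribeiro}. The link between insertion and monotone subsequences is Schensted's \cite{schensted}, and it is well known that insertion can be expressed by max-plus recurrences and matrix equations (see \cite{noumi_yamada}). The closest precedent for our argument is due to Johnson and Malheiro \cite[Theorem~3.12]{johnson_malheiro}, and concerns the grammic monoid, which is defined by the action of words on rows. They show that this action and the matrix of longest weakly increasing subsequences determine each other, recovering the matrix from the action on constant rows. Theorem~\ref{theorem:faithful} is the counterpart for columns. Finally, injectivity of the representation could also be deduced from the description of $\styln$ as a syntactic monoid in \cite{abram_reutenauer}. Here that description is obtained as a consequence (Corollary~\ref{corollary:syntactic}).

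\section{Background}
\label{section:background}

Throughout, $n\geq 1$ is fixed and $\cA_n=\{1<\dots<n\}$. For $0\leq c\leq b\leq n$, we write $(c,b]$ for the set $\{c+1,\dots,b\}$, which is empty if $c=b$.

\subsection{Words}

The free monoid on a set $\Sigma$ is written $\Sigma^*$. A \emph{subsequence} of a word is a word obtained from it by deleting any number of letters. For $w\in\cA_n^*$ and $0\leq c\leq b\leq n$, let
\[
d_w(c,b]
\]
be the greatest length of a strictly decreasing subsequence of $w$ with all its letters in $(c,b]$. This number is $0$ when $w$ has no such letters.

\subsection{Identities and varieties}

Given $u,v\in\Sigma^*$, a monoid $M$ \emph{satisfies} the identity $u\approx v$ if every morphism $\Sigma^*\to M$ sends $u$ and $v$ to the same element. By Birkhoff's theorem \cite{birkhoff}, the variety $\Var(M)$ generated by $M$ consists of the monoids satisfying all identities of $M$. The pseudovariety generated by a finite monoid $M$ consists of the homomorphic images of submonoids of finite direct powers of $M$.

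Let $J_n$ be the set of identities whose two sides have the same subsequences of length at most $n$. The monoids satisfying $J_n$ form the variety $\Var(J_n)$, and the finite ones form the pseudovariety $\vJ_n$. It is known that $J_n$ has a finite basis precisely when $n\leq 3$ \cite{simon,blanchet_sadri_93,blanchet_sadri_94}; we need this only for the last assertion of Corollary~\ref{corollary:variety}.

\subsection{Tropical matrices}

The \emph{tropical semiring} $\T$ is $\R\cup\{-\infty\}$, with maximum as its sum and addition as its product. Thus matrices are multiplied by the rule $(X\otimes Y)_{b,c}=\max_t\,(X_{b,t}+Y_{t,c})$, and act on vectors by the same rule. We label the $n+1$ coordinates by
\[
n,\ n-1,\ \dots,\ 0,
\]
\emph{in this order}. The monoid $U_{n+1}(\T)$ of \emph{upper unitriangular} matrices then consists of those $X$ with $X_{b,b}=0$ for all $b$, and $X_{b,c}=-\infty$ for $b<c$.

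\subsection{The stylic monoid}

We use the original definition \cite[Sections~4 and~5]{abram_reutenauer}. A \emph{column} is a subset $\gamma$ of $\cA_n$. For a letter $x$, the column $x\cdot\gamma$ is obtained by \emph{column insertion}: the least element of $\gamma$ which is greater than or equal to $x$ is replaced by $x$, and if there is no such element, $x$ is adjoined. This extends to a left action of $\cA_n^*$, with $uv\cdot\gamma=u\cdot(v\cdot\gamma)$. The \emph{stylic congruence} is given by
\[
u\equiv_\styl v \iff u\cdot\gamma=v\cdot\gamma \text{ for every column } \gamma,
\]
and the \emph{stylic monoid of rank $n$} is $\styln=\cA_n^*/{\equiv_\styl}$. The presentation and the $N$-tableaux used in \cite{aird_ribeiro} are derived from this definition in \cite[Theorems~7.1 and~8.1]{abram_reutenauer}. We need neither of them.

\section{The tropical representation of the stylic monoid}
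\label{section:representation}

Let $\rho_n\colon\cA_n^*\to U_{n+1}(\T)$ be the morphism defined on letters by
\[
\rho_n(x)_{b,c}=
\begin{cases}
0 & \text{if } b=c;\\
1 & \text{if } c<x\leq b;\\
-\infty & \text{otherwise.}
\end{cases}
\]
These are the matrices of \cite{aird_ribeiro}, where the entry $(b,c)$ is called $(n+1-b,\,n+1-c)$. For instance,
\[
\rho_3(2)=
\begin{bmatrix}
0&-\infty&1&1\\
-\infty&0&1&1\\
-\infty&-\infty&0&-\infty\\
-\infty&-\infty&-\infty&0
\end{bmatrix},
\qquad
\rho_3(231)=
\begin{bmatrix}
0&1&1&2\\
-\infty&0&1&2\\
-\infty&-\infty&0&1\\
-\infty&-\infty&-\infty&0
\end{bmatrix}.
\]

We first recall, with a proof, what the entries mean \cite[Lemma~3.1]{aird_ribeiro}.

\begin{lemma}
\label{lemma:entries}
Let $w\in\cA_n^*$ and $0\leq c<b\leq n$. Then $\rho_n(w)_{b,c}$ equals $d_w(c,b]$ if this number is positive, and $-\infty$ otherwise. In particular, $\rho_n(w)$ and $d_w$ determine each other.
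\end{lemma}

\begin{proof}
Write $w=w_1\cdots w_m$. The entry is the maximum of $\sum_s\rho_n(w_s)_{t_{s-1},t_s}$ over all walks $b=t_0,t_1,\dots,t_m=c$. Such a sum is finite exactly when each step either stays put or is a descent with $t_s<w_s\leq t_{s-1}$, and it then counts the descents. The letters $w_s$ at the descents form a non-empty strictly decreasing subsequence with letters in $(c,b]$. Conversely, every such subsequence $x_1>\dots>x_k$ arises in this way, from the walk which descends at its positions and visits $b,x_2,\dots,x_k,c$.
\end{proof}

To a column $\gamma$ we attach its \emph{height vector} $h(\gamma)$, with coordinates
\[
h(\gamma)_b=\bigl|\gamma\cap(0,b]\bigr|\qquad(0\leq b\leq n).
\]
These increase weakly with $b$. They determine $\gamma$, since $b\in\gamma$ if and only if $h(\gamma)_b>h(\gamma)_{b-1}$. The key observation is that insertion acts linearly on height vectors.

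\begin{proposition}
\label{proposition:linear}
For every $w\in\cA_n^*$ and every column $\gamma$,
\[
h(w\cdot\gamma)=\rho_n(w)\otimes h(\gamma).
\]
\end{proposition}

\begin{proof}
Both sides come from left actions of $\cA_n^*$, so we may assume that $w$ is a letter $x$. Put $h=h(\gamma)$. Since $h_t$ increases weakly with $t$,
\[
(\rho_n(x)\otimes h)_b=
\begin{cases}
h_b & \text{if } b<x;\\
\max(h_b,\,h_{x-1}+1) & \text{if } b\geq x.
\end{cases}
\]
We compare this with the number of letters of $x\cdot\gamma$ in $(0,b]$. If $b<x$, the insertion does not affect these letters, so their number is $h_b$. If $b\geq x$ and $\gamma$ meets $\{x,\dots,b\}$, then one of them is replaced by $x$, so their number is $h_b$, and $h_b\geq h_{x-1}+1$. If $b\geq x$ and $\gamma$ misses $\{x,\dots,b\}$, then $x$ is gained and none is lost, so their number is $h_b+1=h_{x-1}+1$. In each case the two values agree.
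\end{proof}

\begin{theorem}
\label{theorem:faithful}
For all $u,v\in\cA_n^*$, we have $u\equiv_\styl v$ if and only if $\rho_n(u)=\rho_n(v)$. That is, $\rho_n$ induces a faithful representation $\styln\to U_{n+1}(\T)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:linear}, the matrix $\rho_n(w)$ determines $h(w\cdot\gamma)$, and hence $w\cdot\gamma$, for every column $\gamma$.

For the converse, it suffices by Lemma~\ref{lemma:entries} to show that the action of $w$ determines $d_w$. We claim that
\begin{equation}
\label{equation:read}
h\bigl(w\cdot(0,c]\bigr)_b=c+d_w(c,b]\qquad(0\leq c\leq b\leq n).
\end{equation}
By Proposition~\ref{proposition:linear}, the left-hand side is
\[
\max_{0\leq t\leq b}\bigl(\rho_n(w)_{b,t}+\min(t,c)\bigr)
=\max_{0\leq t\leq b}\bigl(d_w(t,b]+\min(t,c)\bigr).
\]
Here we have used Lemma~\ref{lemma:entries}; replacing an entry $-\infty$ by $0$ is harmless, as the new term is at most the one with $t=b$. The last maximum is attained at $t=c$. Indeed, if $t>c$ then $d_w(t,b]\leq d_w(c,b]$. If $t<c$ then $d_w(t,b]\leq(c-t)+d_w(c,b]$, because a strictly decreasing word has at most $c-t$ letters in $(t,c]$. This proves \eqref{equation:read}.
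\end{proof}

For example, $231\cdot\emptyset=\{1,2\}$ has height vector $(2,2,1,0)$, which is the rightmost column of the matrix $\rho_3(231)$ above.

We also recover the theorem of Abram and Reutenauer \cite{abram_reutenauer} that $\styln$ is the syntactic monoid of the function $\ell(w)=d_w(0,n]$.

\begin{corollary}
\label{corollary:syntactic}
We have $u\equiv_\styl v$ if and only if $\ell(puq)=\ell(pvq)$ for all $p,q\in\cA_n^*$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:faithful} and Lemma~\ref{lemma:entries}, $u\equiv_\styl v$ is equivalent to $d_u=d_v$. As $\equiv_\styl$ is a congruence, this gives the forward implication. For the other, let $p$ and $q$ list $(b,n]$ and $(0,c]$ in decreasing order, where $c\leq b$. Then $\ell(pwq)=(n-b)+d_w(c,b]+c$ for every $w$.
\end{proof}

\section{Identities of the stylic monoid}
\label{section:identities}

Every morphism $\Sigma^*\to\styln$ lifts to a morphism $\Sigma^*\to\cA_n^*$. So, by Theorem~\ref{theorem:faithful} and Lemma~\ref{lemma:entries}, $\styln$ satisfies $u\approx v$ if and only if $d_{\phi(u)}=d_{\phi(v)}$ for every morphism $\phi\colon\Sigma^*\to\cA_n^*$. This criterion gives the equational theory directly.

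\begin{theorem}
\label{theorem:identities}
The identities satisfied by $\styln$ are exactly those in $J_n$.
\end{theorem}

\begin{proof}
Let $u\approx v$ be in $J_n$, and let $\phi\colon\Sigma^*\to\cA_n^*$ be a morphism. A strictly decreasing subsequence $z$ of $\phi(u)$ has at most $n$ letters, so it is a subsequence of $\phi(s)$ for some subsequence $s$ of $u$ of length at most $n$. Then $s$ is a subsequence of $v$, and so $z$ is a subsequence of $\phi(v)$. By symmetry, $d_{\phi(u)}=d_{\phi(v)}$.

Now let $u\approx v$ lie outside $J_n$. Say $x_k\cdots x_1$ is a subsequence of $u$ but not of $v$, where $1\leq k\leq n$ and the variables $x_i$ need not be distinct. For each variable $x$, let $\phi(x)$ list in increasing order the indices $i$ with $x_i=x$. The letter $i$ occurs in $\phi(x)$ only for $x=x_i$, and a strictly decreasing subsequence takes at most one letter from each factor $\phi(x)$. Hence $k\cdots 1$ is a subsequence of $\phi(s)$ if and only if $x_k\cdots x_1$ is a subsequence of $s$. It follows that $d_{\phi(u)}(0,k]=k>d_{\phi(v)}(0,k]$, so $\styln$ does not satisfy $u\approx v$.
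\end{proof}

\begin{corollary}
\label{corollary:variety}
The variety and the pseudovariety generated by $\styln$ are $\Var(J_n)$ and $\vJ_n$, respectively. The inclusion $\Var(\styln)\subset\Var(\styl_{n+1})$ is strict, and $\styln$ has a finite basis of identities precisely when $n\leq 3$.
\end{corollary}

\begin{proof}
Theorem~\ref{theorem:identities} gives $\Var(\styln)=\Var(J_n)$ and $\styln\in\vJ_n$. Let $M\in\vJ_n$, and let $\pi\colon\Sigma^*\to M$ be a surjective morphism with $\Sigma$ finite. The finitely many morphisms $\Sigma^*\to\styln$ combine into one morphism $\psi$ to a finite direct power of $\styln$. If $\psi(u)=\psi(v)$, then $u\approx v$ is in $J_n$ by Theorem~\ref{theorem:identities}, so $\pi(u)=\pi(v)$. Thus $M$ is a homomorphic image of $\psi(\Sigma^*)$, and $\styln$ generates $\vJ_n$.

Next, $J_{n+1}\subseteq J_n$, and $x^n\approx x^{n+1}$ belongs to $J_n$ but not to $J_{n+1}$. Finally, the bases for the identities of $\styln$ are the bases of $J_n$, so the last assertion is the result recalled in Section~\ref{section:background}.
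\end{proof}

\end{document}
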